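\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Zed}{\mathbf{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\LK}{\mathcal{L}}

\begin{document}

\title[Faithful representations in genus two]{The genus two mapping class group is linear in dimension sixty but not in dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the least dimension of a faithful complex representation of the mapping class group of the closed genus two surface lies between nine and sixty. The upper bound improves the value sixty-four of Bigelow and Budney. It comes from normalizing the Lawrence--Krammer representation so that the hyperelliptic involution survives, and there is a corresponding improvement for every hyperelliptic mapping class group. The lower bound is attained if and only if the five-dimensional Jones representation is faithful modulo the hyperelliptic involution. We deduce that either the least dimension is exactly nine, or some nontrivial knot of bridge number at most three has trivial Jones polynomial. We do not decide between these alternatives.
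\end{abstract}

\subjclass[2020]{Primary 20F36; Secondary 57K20, 20C15, 57K14}
\keywords{Mapping class group, braid group, faithful representation, Jones representation}

\maketitle

\section{Introduction}

Write $G$ for the mapping class group of the closed oriented surface $\Sigma_2$ of genus two. All representations in this paper are complex and finite dimensional. Bigelow and Budney \cite{BB}, and independently Korkmaz \cite{Ko1}, proved that $G$ has a faithful representation. So there is a least dimension of such a representation, which we call $d$.

Our purpose is to prove that
\[
9\le d\le 60,
\]
and to determine exactly when the first inequality is an equality.

The construction in \cite{BB} has two steps. The Lawrence--Krammer representation, which is faithful by work of Bigelow \cite{Bi1} and Krammer \cite{Kr}, is rescaled and induced to give a representation of $G$ that kills only the hyperelliptic involution. The action on homology is then added to detect that involution. In Section \ref{UPPER} we choose a different rescaling, which makes the second step unnecessary. The resulting representation of $G$ is irreducible. It follows that the generic Lawrence--Krammer representation cannot be used in this way to go below sixty.

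In Section \ref{LOWER} we study small representations by restricting them to the subgroups supported on the two sides of a separating curve. We prove that $d\ge 9$, with equality precisely when the five-dimensional representation of Jones \cite{Jo} is faithful modulo the hyperelliptic involution. In Section \ref{KNOTS} we show that if equality fails then the Jones polynomial does not detect the unknot. We therefore expect that $d=9$, but we have not been able to prove it.

The smallest faithful representation of $G$ that we know of in the literature is that of \cite{BB}, of dimension $64$; the one in \cite{Ko1} has dimension $2^{10}3^55^3$. For the hyperelliptic group of genus $g$ we obtain dimension $(2g+2)\binom{2g+1}{2}$, which is $2g$ less than in \cite{BB}. The lower bounds of Korkmaz \cite{Ko2} and Brevidelli \cite{Br} concern genus at least three, and we know of no earlier bound as large as nine in genus two. Formanek \cite{Fo} classified the irreducible representations of the braid group $B_n$ of dimension less than $n$. His work covers the range of Proposition \ref{plus}, for which we give a short direct proof, but not the dimensions six and eight that we also need. The idea that a kernel should produce a knot with trivial Jones polynomial appears in Bigelow \cite{Bi2}. It was carried out for closed braids by Ito \cite{It}, and suggested for the representation used here by Kasahara \cite{Ka}.

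We write $\sigma_i$ for the standard generators of $B_n$, and also for the Dehn twists about a maximal chain of curves on a closed surface. The full twist in $B_n$ is $\Delta^2$, the hyperelliptic involution is $\iota$, and $M_n$ is the mapping class group of the sphere with $n$ marked points. Standard facts about these groups can be found in \cite{FM}. Matrices are described in Section \ref{MATRICES}, and Section \ref{REMARKS} discusses what is left open.

\section{The upper bound}\label{UPPER}

Let $\mathcal H_g$ be the centralizer of $\iota$ in the mapping class group of the closed surface of genus $g\ge2$. In particular $\mathcal H_2=G$.

\begin{thm}\label{upper}
The group $\mathcal H_g$ has a faithful representation of dimension $(2g+2)\binom{2g+1}{2}$. In particular, $d\le 60$.
\end{thm}

By Birman and Hilden \cite{BH}, $\mathcal H_g/\langle\iota\rangle$ is isomorphic to $M_{2g+2}$, with the twists $\sigma_1,\dots,\sigma_{2g+1}$ going to the standard half twists. Let $H\subset\mathcal H_g$ be the preimage of the stabilizer of the last marked point. It has index $2g+2$. Put $n=2g+1$, and define $\phi\colon B_n\to H$ by $\phi(\sigma_i)=\sigma_i$.

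\begin{lem}\label{stab}
The map $\phi$ is onto, $\phi(\Delta^2)=\iota$, and the kernel of $\phi$ is generated by $\Delta^4$.
\end{lem}

\begin{proof}
By \cite[Lemma 2.2]{BB}, the composite $B_n\to H/\langle\iota\rangle$ is onto with kernel $\langle\Delta^2\rangle$. Thus $\phi(\Delta^2)$ is $1$ or $\iota$. The action of $B_n$ on the first homology of the surface is the reduced Burau representation at $-1$, in which $\Delta^2$ acts by $(-1)^n=-1$. Hence $\phi(\Delta^2)=\iota$, and the other two claims follow.
\end{proof}

Fix algebraically independent complex numbers $q$ and $t$, and let $\LK$ be the Lawrence--Krammer representation of $B_n$ in the conventions of \cite[Section 4]{BB}. It has dimension $\binom n2$, it is faithful \cite{Bi1,Kr}, and $\LK(\Delta^2)$ is the scalar $q^{2n}t^2$. For $s\in\C^*$ put
\[
\LK_s(\beta)=s^{e(\beta)}\LK(\beta),
\]
where $e(\beta)$ is the exponent sum of $\beta$. The choice made in \cite{BB} sends $\Delta^2$ to $I$. We send it to $-I$ instead.

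\begin{proof}[Proof of Theorem \ref{upper}]
Choose $s$ with $s^{n(n-1)}q^{2n}t^2=-1$, so that $\LK_s(\Delta^2)=-I$. Suppose $\LK_s(\beta)=I$. Then $\LK(\beta)$ is a scalar, so $\beta$ is central because $\LK$ is faithful. Thus $\beta=\Delta^{2k}$, and $k$ is even. The kernel of $\LK_s$ is therefore $\langle\Delta^4\rangle$, and by Lemma \ref{stab} we may regard $\LK_s$ as a faithful representation of $H$.

Now induce to $\mathcal H_g$. An element that acts trivially must preserve the summand belonging to the coset $H$, so it lies in $H$. It acts on that summand by $\LK_s$, so it is the identity.
\end{proof}

From now on $g=2$. We shall use the chain relation
\begin{equation}\label{chain}
(\sigma_1\sigma_2\sigma_3)^4=\sigma_5^2
\end{equation}
in $G$. By Lemma \ref{stab}, $\LK_s$ is a representation of $H$ exactly when $s^{20}q^{10}t^2=\pm1$. The next result shows that neither choice of sign leaves room for a further saving.

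\begin{prop}\label{irred}
Suppose $s^{20}q^{10}t^2=\pm1$. Then the representation of $G$ induced from $\LK_s$ is irreducible. Any representation of $G$ whose restriction to $H$ has $\LK_s$ as a composition factor has dimension at least $60$.
\end{prop}

\begin{proof}
The representation $\LK$ is irreducible \cite{Zi}. Since $H$ has finite index, the induced representation is semisimple. The action of $G$ on the six marked points is doubly transitive, so the only nontrivial double coset of $H$ is that of $\sigma_5$. By Mackey's criterion it is enough to show that $\LK_s(\sigma_4^2)$ and $\LK_s(\sigma_5^{-1}\sigma_4^2\sigma_5)$ have no common eigenvalue.

The eigenvalues of $\LK(\sigma_4)$ are $1$, $-q$ and $-tq^2$. So the first matrix has eigenvalues $s^2$, $s^2q^2$ and $s^2q^4t^2$.

We have $\sigma_5^{-1}\sigma_4^2\sigma_5=\sigma_4\sigma_5^2\sigma_4^{-1}$, which by \eqref{chain} is conjugate in $H$ to the full twist of $B_4$. The restriction of $\LK$ to $B_4$ has the Lawrence--Krammer representation of $B_4$ as a submodule, and the unreduced Burau representation as the quotient. So the second matrix has eigenvalues $s^{12}q^8t^2$, $s^{12}q^4$ and $s^{12}$.

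A common eigenvalue would make $s^{10}$ a Laurent monomial in $q$ and $t^2$. This is impossible because $s^{20}=\pm q^{-10}t^{-2}$.

For the last claim we may assume that the given representation of $G$ is irreducible. Its restriction to $H$ is then semisimple. By Frobenius reciprocity it receives a nonzero map from the induced representation, and this map is an isomorphism.
\end{proof}

\section{The lower bound}\label{LOWER}

Let $W$ be the free $\Zed[a^{\pm1}]$-module on the five crossingless matchings of six points. The group $B_6$ acts on $W$ by the Kauffman bracket rule $\sigma_i\mapsto a+a^{-1}e_i$, where the $e_i$ are the Temperley--Lieb generators and a loop has value $-a^2-a^{-2}$. Each $\sigma_i$ has the eigenvalue $a$ three times and the eigenvalue $-a^{-3}$ twice. Jones \cite{Jo} showed that multiplying each $\sigma_i$ by $a^{3/5}$ gives a representation of $M_6=G/\langle\iota\rangle$. We take $a^{1/5}$ to be a transcendental complex number and call the result $J$. To say that $J$ is faithful will mean that it is faithful on $M_6$.

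\begin{thm}\label{lower}
Every faithful representation of $G$ has dimension at least nine. There is one of dimension nine if and only if $J$ is faithful.
\end{thm}

We work with the subgroups
\[
A=\langle\sigma_1,\sigma_2\rangle,\qquad
A'=\langle\sigma_5,\sigma_4\rangle,\qquad
B=\langle\sigma_1,\sigma_2,\sigma_3\rangle\cong B_4 .
\]
The groups $A$ and $A'$ commute, and $B$ commutes with $\sigma_5$. Put $z=(\sigma_1\sigma_2)^3$ and $z'=(\sigma_4\sigma_5)^3$. These have the same image in $M_6$, and $z^{-1}z'$ acts on homology by $-I$. Hence
\begin{equation}\label{zz}
z'=\iota z .
\end{equation}
The element $T=z^2=z'^2$ is the Dehn twist about a separating curve.

Conjugation by the half twist of $B_6$ exchanges $\sigma_i$ and $\sigma_{6-i}$. Conjugation by $\sigma_2\sigma_1\sigma_3\sigma_2$ exchanges $\sigma_1$ and $\sigma_3$ and fixes $\sigma_5$. So every permutation of $\sigma_1,\sigma_3,\sigma_5$ is realized by a conjugation in $G$.

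We need the following facts about normal subgroups of $G$ and of $B_4$; see Long \cite{Lo} and Ivanov \cite{Iv}. A non-central normal subgroup contains a pseudo-Anosov element and a nonabelian free group. The intersection of two non-central normal subgroups is non-central. The first lemma is essentially Long's.

\begin{lem}\label{long}
If a representation of $G$ or of $B_4$ has central kernel, then so does one of its composition factors.
\end{lem}

\begin{proof}
Otherwise the intersection of the kernels of the composition factors is non-central, so it contains a nonabelian free group. This free group meets the center trivially, so it acts faithfully. But it acts by unipotent triangular matrices, which is impossible.
\end{proof}

Given a representation $V$ of $G$, let $E_\lambda$ be the generalized $\lambda$-eigenspace of $\sigma_5$. It is a $B$-module.

\begin{lem}\label{X}
Suppose $V$ has central kernel. Then for some $\lambda$ the $B$-module $E_\lambda$ has a composition factor $X$ with the following properties.
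\begin{enumerate}
\item The restriction of $X$ to $A$ has a composition factor of dimension at least two.
\item No positive power of $T$ acts on $X$ as a scalar.
\end{enumerate}
\end{lem}

\begin{proof}
The center of $G$ is $\langle\iota\rangle$ and $B$ is torsion-free, so $B$ acts faithfully on $V$. By Lemma \ref{long}, some $E_\lambda$ has a composition factor $X$ on which $B$ acts with central kernel. A nonabelian free subgroup of $A$ acts faithfully on $X$, so $A$ is not triangularizable on $X$. This gives (1).

If $T^k$ is a scalar on $X$, then $[T^k,\sigma_3]$ is central in $B$. It has exponent sum zero, so it is trivial. Since $T$ and $\sigma_3$ are twists about intersecting curves, $k=0$.
\end{proof}

By a \emph{piece} of $V$ we mean a composition factor of $V$ as a module over $A\times A'$. A piece has the form $U\boxtimes U'$, where $U$ and $U'$ are irreducible representations of $B_3$. Write $\Spec U$ for the list of eigenvalues of a standard generator on $U$, and $c(U)$ for the scalar by which the full twist acts.

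A one-dimensional $U$ will be denoted by its eigenvalue $x$, so that $c(x)=x^6$. If $U$ is two-dimensional, then $\sigma_1\sigma_2\sigma_1$ is a non-scalar matrix with scalar square. It therefore has trace zero, and
\begin{equation}\label{two}
c(U)=-(u_1u_2)^3\qquad\text{when }\Spec U=\{u_1,u_2\}.
\end{equation}

Let $\nu$ be the logarithm of the unipotent part of $T$ on $V$. It is a polynomial in $T$, and is a nilpotent endomorphism of $V$ as an $A\times A'$-module. The pieces obey four rules.

\begin{enumerate}
\item[(P1)] The pieces $U\boxtimes U'$ and $U'\boxtimes U$ occur equally often.
\item[(P2)] If $\iota$ acts by the scalar $\eta$, then $c(U')=\eta\,c(U)$ for every piece $U\boxtimes U'$. On this piece $T$ acts by $c(U)^2$.
\item[(P3)] Every composition factor of the $A$-module $E_\lambda$ is the first factor of a piece $U\boxtimes U'$ with $\lambda\in\Spec U'$.
\item[(P4)] Every piece that occurs in $\nu V$ occurs at least twice in $V$.
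\end{enumerate}

Rule (P1) comes from conjugation by the half twist, and (P2) from \eqref{zz}. Rule (P3) holds because taking a generalized eigenspace is exact. For (P4), a piece of $\nu V$ occurs in some $\nu^jV/\nu^{j+1}V$ with $j\ge1$. This module is a quotient of $V/\nu V$, so the piece also occurs in $V/\nu V$.

We treat the two possible actions of $\iota$ separately.

\begin{prop}\label{plus}
Let $V$ be an irreducible representation of $G$ with kernel $\langle\iota\rangle$ and dimension at most five. Then $\dim V=5$ and $J$ is faithful.
\end{prop}

\begin{proof}
Take $\lambda$ and $X$ as in Lemma \ref{X}. By (P3) there is a piece $U\boxtimes U'$ with $\dim U\ge2$ and $\lambda\in\Spec U'$. By (P1) and the bound on $\dim V$, we have $\dim U=2$, and either $U'\cong U$ or $\dim U'=1$. In the second case $U'\boxtimes U$ also occurs. Either way this accounts for four dimensions, on which $T$ has the single eigenvalue $c(U)^2$.

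No piece can be repeated, so $\nu=0$ by (P4). By Lemma \ref{X}(2), $T$ has two eigenvalues on $X$ whose ratio is not a root of unity. So there is one more piece, which by (P1) has the form $y\boxtimes y$, and $c(U)/y^6$ is not a root of unity. The $A$-module $y$ occurs in $X$, and it can only come from this last piece. Hence $\lambda=y$.

Thus $y\in\Spec U'$. If $U'$ were one-dimensional, then (P2) would give $c(U)=y^6$. So $U'\cong U$, and $\Spec U=\{y,u\}$ for some $u$. By \eqref{two}, $u/y$ is not a root of unity. The eigenspaces of $T$ split $V$ as $(U\boxtimes U)\oplus(y\boxtimes y)$. Therefore $\sigma_1$ is diagonalizable, with the eigenvalue $y$ three times and the eigenvalue $u$ twice.

It follows that $V$ is an irreducible module over the Hecke algebra of $B_6$ with parameter $-u/y$. As this is not a root of unity, the algebra is semisimple, and its irreducible modules are the specializations of the generic ones, indexed by Young diagrams \cite{Mat}. Four of them have dimension five. On these the multiplicity of $y$ is $4$, $3$, $2$ and $1$. Hence, up to a character of $B_6$, the module $V$ is the specialization of $W$ at a number $a$ with $-a^{-4}=u/y$.

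Now regard $J$ as a representation of $G$. An element of its kernel is represented by a braid that acts on $W$ as a scalar, so it acts on $V$ as a scalar. Thus $\ker J$ contains no nonabelian free group, and is central in $G$.
\end{proof}

\begin{prop}\label{minus}
Let $V$ be a nonzero representation of $G$ on which $\iota$ acts by $-1$. Then $\dim V$ is even and at least four. If $V$ is faithful then $\dim V\ge10$.
\end{prop}

\begin{proof}
By (P2), the two factors of a piece are never isomorphic. So by (P1) the pieces fall into pairs $U\boxtimes U'$, $U'\boxtimes U$, and $\dim V$ is even.

Suppose $\dim V=2$. The pieces are $y\boxtimes y'$ and $y'\boxtimes y$, with $y^6=-y'^6$. The eigenspaces of $z$ split $V$ as their direct sum, so $\sigma_1=\sigma_2$ on $V$. The braid relations then force all the $\sigma_i$ to be equal on $V$. This gives $y=y'$, a contradiction.

Now suppose that $V$ is faithful and $\dim V\le8$. Take $\lambda$ and $X$ as in Lemma \ref{X}. There is a piece $U\boxtimes U'$ such that $U$ occurs in $X$, $\dim U\ge2$ and $\lambda\in\Spec U'$. If this piece and its partner were the only pieces, then $T$ would be a scalar by (P2) and (P4). So $\dim U\cdot\dim U'\le3$. Hence $U'$ is one-dimensional, say $U'=x$, and
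\[
\lambda=x,\qquad c(U)=-x^6 .
\]
In particular $x^{12}$ is an eigenvalue of $T$ on $X$. Since $T$ is not a scalar on $X$, one of the following two cases holds.

\medskip
\noindent\emph{Case 1: $T$ has another eigenvalue on $X$.}
By (P3) there is a piece $U_1\boxtimes U_2$ with $c(U_1)^2\ne x^{12}$ and $x\in\Spec U_2$. By (P2), $U_2$ is not one-dimensional. Counting dimensions, $U$ and $U_2$ are two-dimensional, $U_1=y$ is one-dimensional, and the pieces of $V$ are
\[
U\boxtimes x,\qquad x\boxtimes U,\qquad y\boxtimes U_2,\qquad U_2\boxtimes y .
\]
Write $\Spec U=\{u_1,u_2\}$ and $\Spec U_2=\{x,w\}$. By (P2) and \eqref{two},
\begin{equation}\label{cubes}
(u_1u_2)^3=x^6,\qquad (xw)^3=y^6,\qquad x^{12}\neq y^{12}.
\end{equation}
It follows that $x$, $y$ and $w$ are distinct. The eight joint eigenvalues of $(\sigma_1,\sigma_5)$ are
\begin{equation}\label{list}
(u_1,x),\quad (u_2,x),\quad (y,x),\quad (y,w)
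\end{equation}
and their reverses.

The eight joint eigenvalues of $(\sigma_1,\sigma_3,\sigma_5)$ form a multiset of triples that is invariant under permuting the coordinates. One of the triples has the form $(y,r,w)$. By symmetry, $(y,r)$ and $(r,w)$ are joint eigenvalues of $(\sigma_1,\sigma_5)$. The first of these shows that $r$ is $x$ or $w$. Every pair in \eqref{list} has an entry equal to $x$ or $y$, so the second shows that $r\ne w$.

Hence the six permutations of $(y,x,w)$ all occur. Comparing with \eqref{list}, we may assume $u_1=w$, and the two remaining triples give the pairs $(u_2,x)$ and $(x,u_2)$. A triple that is not constant has at least three distinct permutations. So the two remaining triples are constant, and $u_2=x$. Now \eqref{cubes} gives $x^6=y^6$, a contradiction.

\medskip
\noindent\emph{Case 2: $\nu$ is nonzero on $X$.}
By (P4) some piece is repeated. Counting dimensions, $\dim U=2$ and the pieces are as in one of the following lists:
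\begin{enumerate}
\item[(a)] $U\boxtimes x$ and $x\boxtimes U$, twice each;
\item[(b)] $U\boxtimes x$ and $x\boxtimes U$ once each, and one-dimensional pieces $y\boxtimes y'$ and $y'\boxtimes y$ twice each.
\end{enumerate}
In (b), only the one-dimensional pieces occur in $\nu V$. Since $\nu E_x\neq0$, one of $y$ and $y'$ is $x$. We may assume $y'=x$, and then $y^6=-x^6$.

We will find a filtration of $E_x$ by $B$-submodules such that $\nu$ vanishes on each successive quotient. By the Jordan--H\"older theorem $\nu$ then vanishes on $X$, a contradiction.

Let $L$ be the logarithm of the unipotent part of $\sigma_5$. It commutes with $B$, and in particular with $\nu$. So the filtration by the submodules $L^jE_x$ will do, provided that
\begin{equation}\label{goal}
\nu E_x\subset LE_x .
\end{equation}

Let $V_1$ and $V_2$ be the generalized eigenspaces of $z$ for $-x^6$ and $x^6$. In both (a) and (b) we have $V=V_1\oplus V_2$. The pieces of $V_1$ have second factor $x$, and the pieces of $V_2$ have first factor $x$.

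The image of $A'$ on $V_1$ consists of scalar multiples of unipotent triangular matrices, so it is nilpotent. A nilpotent group with cyclic abelianization is cyclic. Since $\sigma_4$ and $\sigma_5$ are conjugate in $A'$, they agree on $V_1$. Thus $T=\sigma_5^{12}$ and $\nu=12L$ on $V_1$. In the same way, $\sigma_1=\sigma_2$ and $T=\sigma_1^{12}$ on $V_2$. We have $E_x=V_1\oplus E$, where $E=E_x\cap V_2$. So \eqref{goal} holds whenever $\nu E\subset LE$.

In (b), the only piece that can occur in $\nu V_2$ is $x\boxtimes y$. On it $\sigma_5$ has the eigenvalue $y\neq x$. Hence $\nu E=0$, and we are done.

Consider (a), and let $\epsilon$ be the restriction of $\nu/12$ to $V_2$. We may assume that $\epsilon\neq0$ and $E\ne0$. Then $\Spec U=\{x,u\}$ for some $u$. Since $V_2$ has exactly two pieces, both two-dimensional, it is free of rank two over $R=\C[\epsilon]/(\epsilon^2)$. The group $A'$ acts $R$-linearly, and on $V_2$ we have
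\[
\sigma_1=\sigma_2=x(1+\epsilon),\qquad z'=-z=-x^6(1+6\epsilon).
\]
Taking determinants over $R$ gives $(\det_R\sigma_5)^6=x^{12}(1+12\epsilon)$, and therefore
\begin{equation}\label{trace}
\tr_R L=2\epsilon\quad\text{on }V_2 .
\end{equation}

Suppose first that $u\neq x$. Then $V_2=E\oplus E_u$, and both summands are free of rank one over $R$. So $L$ acts on them by $\alpha\epsilon$ and $\beta\epsilon$, with $\alpha+\beta=2$. On the $B$-module $E_u$ we have $\sigma_1=\sigma_2$, so the braid relations give $\sigma_3=\sigma_1$. Relation \eqref{chain} now reads
\[
x^{12}(1+12\epsilon)=u^2(1+2\beta\epsilon).
\]
Thus $\beta=6$ and $\alpha=-4$. In particular $\alpha\neq0$, so $\nu E=LE$ and \eqref{goal} holds.

Finally suppose that $u=x$, so that $E_x=V$ and $E=V_2$. By \eqref{trace} and the Cayley--Hamilton theorem,
\[
L^2=\epsilon(2L+b)\quad\text{on }V_2
\]
for some $b\in\C$. If $b\neq0$ then $2L+b$ is invertible, and \eqref{goal} holds again.

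If $b=0$ we use another filtration. Since $U$ is irreducible, $\sigma_5$ is not a scalar on it, so $L$ is nonzero modulo $\epsilon$. Hence $V_2$ is a cyclic $R[L]$-module, with a basis $v$, $Lv$, $\epsilon v$, $\epsilon Lv$. The kernel of $L$ on $V_2$ is spanned by $(L-2\epsilon)v$ and $\epsilon Lv$. Consider the $B$-submodules
\[
V\ \supset\ LV+\ker L\ \supset\ L^2V\ \supset\ 0 .
\]
They meet $V_2$ in
\[
V_2\ \supset\ \langle Lv,\epsilon v,\epsilon Lv\rangle\ \supset\ \langle\epsilon Lv\rangle\ \supset\ 0,
\]
and $\epsilon$ maps each of these into the next. On $V_1$ we have $\nu=12L$, and $L^2=0$ because $V_1$ has only two pieces. So they meet $V_1$ in $V_1\supset\ker(L|_{V_1})\supset0$, and again $\nu$ maps each term into the next. This is the required filtration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Take a faithful representation of $G$ of dimension at most nine. By Lemma \ref{long} it has a composition factor $V$ with central kernel. By Proposition \ref{minus}, $\iota$ cannot act on $V$ by $-1$, so it acts trivially. Since $\iota$ has order two, it acts by $-1$ on some other composition factor. That factor has dimension at least four, again by Proposition \ref{minus}. Thus $\dim V\le5$. Proposition \ref{plus} now shows that the total dimension is nine and that $J$ is faithful.

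Conversely, if $J$ is faithful then $J\oplus H_1(\Sigma_2;\C)$ is a faithful representation of $G$, since $\iota$ acts on homology by $-I$.
\end{proof}

\section{Knots}\label{KNOTS}

We now describe what it would mean for the lower bound not to be sharp.

\begin{thm}\label{knots}
Either $d=9$, or there is a nontrivial knot of bridge number at most three whose Jones polynomial is $1$.
\end{thm}

The proof uses Hempel's method \cite{He} of complicating a Heegaard splitting by a high power of a pseudo-Anosov map.

\begin{proof}
Suppose $d\ne9$. By Theorem \ref{lower}, the kernel $N$ of $J$ in $G$ is non-central. So it contains a pseudo-Anosov element $f$.

Present the unknot as the plat closure of a six-strand braid. The bridge sphere lifts to a genus two Heegaard surface in the double branched cover, bounding handlebodies $H_+$ and $H_-$. Let $D_\pm$ be the closure of the set of meridians of $H_\pm$ in the space of projective measured laminations on $\Sigma_2$. By a theorem of Masur \cite{Mas}, each of these sets has empty interior. So the complement $O$ of $D_+\cup D_-$ is open and nonempty.

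Choose a pseudo-Anosov element whose attracting fixed point lies in $O$ and whose repelling fixed point is not fixed by $f$. After conjugating $f$ by a high power of it, we may assume that both fixed points of $f$ lie in $O$. By north--south dynamics, $f^m(D_+)$ is disjoint from $D_-$ for all large $m$. Fix such an $m$ for which $f^m$ also fixes each of the six marked points.

Insert a braid representing $f^m$ into the plat, at the bridge sphere. The result is a knot $K$ of bridge number at most three. Its double branched cover has a genus two Heegaard splitting in which no essential curve bounds a disk on both sides. By Waldhausen's theorem \cite{Wa}, every genus two splitting of $S^3$ has such a curve. So the cover is not $S^3$, and $K$ is nontrivial.

Since $f^m\in N$, the inserted braid acts on $W$ as a power of $a$. The Kauffman bracket of $K$ is therefore a monomial multiple of that of the unknot, and the Jones polynomial $V_K$ is a monomial. Every knot satisfies $V_K(1)=1$ and $V_K'(1)=0$ \cite{Jo}. Hence $V_K=1$.
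\end{proof}

\section{Matrices}\label{MATRICES}

We give the sixty-dimensional representation as a $6\times6$ array of $10\times10$ blocks. Choose $s$ with $s^{20}q^{10}t^2=-1$. For $i\le4$ the matrix $\LK_s(\sigma_i)$ is $s$ times the Lawrence--Krammer matrix listed in \cite[Section 4]{BB}.

As representatives of the cosets of $H$ take $c_6=1$ and $c_j=\sigma_j\sigma_{j+1}\cdots\sigma_5$ for $1\le j\le5$. Put $h_j=c_{j+1}^{-1}\sigma_j^2c_{j+1}$ for $1\le j\le5$. By \eqref{chain} and the braid relations,
\[
h_5=(\sigma_1\sigma_2\sigma_3)^4,\qquad h_j=\sigma_jh_{j+1}\sigma_j^{-1}\quad(j\le4).
\]
Thus each $h_j$ is an explicit word in $\sigma_1,\dots,\sigma_4$. The induced representation is the direct sum of six copies $c_j\otimes\C^{10}$, and the generators act by
\[
\sigma_i(c_j\otimes v)=
\begin{cases}
c_j\otimes\LK_s(\sigma_i)v & i\le j-2,\\
c_{j-1}\otimes v & i=j-1,\\
c_{j+1}\otimes\LK_s(h_j)v & i=j,\\
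c_j\otimes\LK_s(\sigma_{i-1})v & i\ge j+1.
\end{cases}
\]

\section{Remarks}\label{REMARKS}

The natural conjecture is that $d=9$. We have proved the inequality $d\geq 9$, but the best upper bound we can prove unconditionally is $60$. By Theorem \ref{lower}, the missing half of the conjecture is equivalent to the faithfulness of $J$; no other choice of representation can get around this. By Proposition \ref{irred}, even a bound of $59$ needs a faithfulness theorem that goes beyond the generic Lawrence--Krammer representation of $B_5$.

Kasahara \cite[Remark 5.6]{Ka} observed that the faithfulness of $J$ implies that of the Burau representation of $B_4$. So the equality $d=9$ lies between two well-known statements. It follows if the Jones polynomial detects the unknot, and it implies that the four-strand Burau representation is faithful.

Proofs of both of these statements have been announced in recent preprints, the first by Carmi and Cohen \cite{CC} and the second by Bharathram, Birman and Brendle \cite{BBB}. We have not verified either proof, and nothing in this paper depends on them. If the first is correct, then Theorem \ref{knots} gives $d=9$.

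\end{document}
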